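# Global well-posedness of the defocusing cubic Boussinesq equation in $L^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $u_{tt}-u_{xx}+u_{xxxx}-(|u|^2u)_{xx}=0$ is globally well-posed on the real line for data of any size in $H^s$, for every $s\ge0$, with polynomial bounds for $0\le s<1$. The previous range, due to Farah and Linares, was $s>2/3$, and they stated the case $s=0$ as an open problem. The range $s\ge0$ is optimal for a smooth flow map.

## 1. Introduction

We consider, for real- or complex-valued $u$,
$$u_{tt}-u_{xx}+u_{xxxx}-(|u|^2u)_{xx}=0,\qquad u(0)=\phi,\quad u_t(0)=\psi_x,\qquad x\in\mathbb R.$$
With $f(u)=|u|^2u$, this is the system
$$u_t=p_x,\qquad p_t=(-u_{xx}+u+f(u))_x,\qquad (u,p)(0)=(\phi,\psi).\tag{1.1}$$
We work in $\mathcal H^s=H^s(\mathbb R)\times H^{s-1}(\mathbb R)$. Note that $\|p\|_{H^{s-1}}=\|(-\Delta)^{-1/2}u_t\|_{H^{s-1}}$. The energy $\frac12\|u\|_{H^1}^2+\frac12\|p\|_2^2+\frac14\|u\|_4^4$ is conserved, but the $\mathcal H^0$ norm is not.

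**Previous results.** Linares [10] proved local well-posedness in $\mathcal H^0$ and $\mathcal H^1$. By energy conservation, solutions in $\mathcal H^1$ are global. Farah and Linares [6] proved local well-posedness for all $s\ge0$ and global well-posedness for $2/3<s<1$. They state the bound $(1+T)^{\frac{1-s}{6s-4}+}$ for the squared norm, and they list global well-posedness in $\mathcal H^0$ as an open problem. Farah and Wang [7] treated the nonlinearity $|u|^{2k}u$ for $s>1-\frac1{3k}$, which again gives $s>2/3$ for (1.1). To my knowledge this is the best range known.

There are global results at low regularity for related equations with *small* data. Harrop-Griffiths [8] and Chen and Shan [2] treat the integrable quadratic Boussinesq equation. Ifrim and Tataru [9] treat a class of cubic Schrödinger equations with phase rotation symmetry. These results do not cover (1.1).

**Theorem 1.1.** *Let $s\ge0$ and $(\phi,\psi)\in\mathcal H^s$. Then (1.1) has a unique solution $(u,p)\in C(\mathbb R;\mathcal H^s)$ with $u\in L^4_{\rm loc}(\mathbb R;L^\infty)$. For each $T$, the solution map $\mathcal H^s\to C([-T,T];\mathcal H^s)$ is real analytic and Lipschitz on bounded sets. If $0\le s<1$ and $\varepsilon>0$, then*
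$$\sup_{|t|\le T}\|(u,p)(t)\|_{\mathcal H^s}^2\le C(1+T)^{\frac{18(1-s)}{1+38s}+\varepsilon},\tag{1.2}$$
*where $C$ depends only on $s$, $\varepsilon$ and $\|(\phi,\psi)\|_{\mathcal H^s}$.*

Global existence is new for $0\le s\le2/3$. For every $2/3<s<1$, the exponent $\frac{18(1-s)}{1+38s}$ is smaller than the one in [6]. The range of $s$ is optimal in the following sense.

**Proposition 1.2.** *Let $s<0$ and $0<t\le1/3$. The map $(\phi,\psi)\mapsto(u,p)(t)$ does not extend to a $C^3$ map from a neighbourhood of $0$ in $\mathcal H^s$ to $\mathcal H^s$.*

**Method.** We use the $I$-method with correction terms, due to Colliander, Keel, Staffilani, Takaoka and Tao [3, 4]. After rescaling, the energy truncated at frequency $N$ has size one. To reach $s=0$, we show that it stays bounded for a time $N^\alpha$ with $\alpha>4$.

The Schrödinger form of (1.1) has no phase rotation symmetry, and it has resonances that correction terms do not remove. We control these by bilinear estimates over the whole long time interval. The estimates come from an interaction Morawetz identity [5, 11], used in density–flux form as in [9, 13]. The main step pairs the *nonlinear energy density* of the low frequencies with a *signed mass density* of the high frequencies. In the balance law for the latter, the leading error term cancels.

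**Notation.** We identify $\mathbb C$ with $\mathbb R^2$, so that $u$ and $p$ take values in $\mathbb R^d$, with $d=1$ or $2$. From now on $i$ and complex conjugation refer to the complexification $\mathbb C^d$, and the dot product is bilinear. The Fourier transform is unitary, and $D=-i\partial_x$.

The letters $\lambda,\nu,N,M,K$ denote dyadic numbers $\ge1$. Fix a smooth even $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Set
$$P_{\le\lambda}=\chi(D/\lambda),\quad P_{>\lambda}=1-P_{\le\lambda},\quad P_1=P_{\le1},\quad P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}\quad(\lambda\ge2).$$
We write $u_\lambda=P_\lambda u$, and so on. A solution is *smooth* if it is continuous in time with values in every $\mathcal H^s$.

## 2. Reformulation and local theory

To allow rescaling, we consider for $0<m\le1$ the system
$$u_t=p_x,\qquad p_t=(-u_{xx}+mu+f(u))_x.\tag{2.1}$$
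Put
$$\omega(\xi)=|\xi|\sqrt{\xi^2+m},\qquad A(\xi)=\frac{|\xi|}{\sqrt{\xi^2+m}},\qquad z^\sigma=u-\sigma\frac{\operatorname{sgn}D}{\sqrt{D^2+m}}\,p\quad(\sigma=\pm).$$
Write $z=z^+$, so that $z^-=\bar z$. Then
$$\partial_tz^\sigma=-i\sigma\big(\omega(D)z^\sigma+A(D)f(u)\big),\qquad u=\tfrac12\sum_\sigma z^\sigma,\qquad u_t=-\tfrac i2\sum_\sigma\sigma\,\omega(D)z^\sigma.\tag{2.2}$$
In particular,
$$iz_t+z_{xx}=(\omega(D)-D^2)z+A(D)f(\operatorname{Re}z).\tag{2.3}$$

We have $0\le\omega-\xi^2\le\frac12$ and $0\le A\le1$. On $|\xi|\ge\frac12$, uniformly in $m$, the functions $\omega$ and $A$ are symbols of orders $2$ and $0$, while $\omega-\xi^2-\frac m2$ and $A-1$ are symbols of order $-2$.

We use two standard inequalities (see [12]). The first is the Strichartz estimate
$$\|g\|_{L^\infty_IL^2}+\|g\|_{L^4_IL^\infty}\lesssim\|g(t_0)\|_2+\|ig_t+g_{xx}\|_{L^1_IL^2},\qquad t_0\in I.\tag{2.4}$$
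The second is $\|g_1g_2\|_{H^s}\lesssim\|g_1\|_{H^s}\|g_2\|_\infty+\|g_1\|_\infty\|g_2\|_{H^s}$ for $s\ge0$.

Let $m=1$. Then $(u,p)\mapsto z$ is a real-linear isometry of $\mathcal H^s$ onto $H^s$. Let $X=C(I;H^s)\cap L^4(I;L^\infty)$. The $L^1_IH^s$ norm of the right side of (2.3) is $O(|I|\|z\|_X+|I|^{1/2}\|z\|_X^3)$, with the corresponding bound for differences. So the Duhamel map is a contraction on a ball of $X$ when
$$|I|\le c_s(1+\|z(t_0)\|_{H^s})^{-4}.$$
This map is polynomial, so the local solution depends analytically on the data, and in a Lipschitz way on bounded sets.

Gronwall's inequality applied to (2.2) gives uniqueness in $C_tL^2\cap\{u\in L^4_tL^\infty\}$. It also gives
$$\|z(t)\|_{H^s}\le\|z(0)\|_{H^s}\exp\Big(C_s\int_0^t\|u\|_\infty^2\,dt'\Big).\tag{2.5}$$
By (2.5) and energy conservation, smooth data have global smooth solutions.

## 3. The almost conserved energy

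Fix a smooth, odd, nondecreasing function $h_0$ with $h_0(\tau)=\tau$ for $|\tau|\le1$ and $h_0$ constant for $\tau\ge2$. For $N\ge4$ set
$$h(\tau)=N^2h_0(\tau/N^2),\qquad \mu(\xi)=\frac{h(\omega(\xi))}{\omega(\xi)}.$$
Then $\mu=1$ on $|\xi|\le N/2$, and $\mu\sim\min(1,N^2/\xi^2)$. Define
$$\mathcal E_{N,m}=\frac12\int\mu(\xi)\big((\xi^2+m)|\hat u|^2+|\hat p|^2\big)\,d\xi+\frac14\|u_{\le N/4}\|_4^4.$$

**Proposition 3.1.** *Let $4<\alpha<13/3$. There is $N_0(\alpha)$ with the following property. If $N\ge N_0$ and $0<m\le1$, then every smooth solution of (2.1) with $\mathcal E_{N,m}(0)\le1$ satisfies $\mathcal E_{N,m}(t)\le2$ for $0\le t\le N^\alpha$.*

This is proved in Sections 4 and 5.

**Proof of Theorem 1.1.** By time reversal it suffices to consider $t\ge0$. Let $0\le s<1$, and first let $(u,p)$ be a smooth solution of (1.1). Constants in this proof may depend on $s$, $\alpha$ and an upper bound for $\|(\phi,\psi)\|_{\mathcal H^s}$. Set
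$$\mathcal Q_M(t)=\int\min(1,M^2/\xi^2)\big((1+\xi^2)|\hat u|^2+|\hat p|^2\big)\,d\xi.$$
Then $\mathcal Q_M(0)\lesssim M^{2-2s}$. By the Gagliardo–Nirenberg inequality,
$$\|\phi_{\le M/4}\|_4^4\lesssim\|\phi\|_2^3\|\partial_x\phi_{\le M/4}\|_2\lesssim1+\mathcal Q_M(0).$$
Let $K\ge1$ be the least dyadic number with $K^3\ge\mathcal E_{M,1}(0)$. Then $K^3\lesssim1+\mathcal Q_M(0)\lesssim M^{2-2s}$.

Write $u(t,x)=K\tilde u(K^2t,Kx)$ and $p(t,x)=K^2\tilde p(K^2t,Kx)$. Then $(\tilde u,\tilde p)$ solves (2.1) with $m=K^{-2}$, and
$$\mathcal E_{M,1}[u,p](t)=K^3\,\mathcal E_{N,m}[\tilde u,\tilde p](K^2t),\qquad N=M/K\gtrsim M^{(1+2s)/3}.$$
For large $M$, Proposition 3.1 gives $\mathcal E_{M,1}(t)\le2K^3$ up to the time
$$K^{-2}N^\alpha\gtrsim M^\gamma,\qquad \gamma=\frac{\alpha(1+2s)-4(1-s)}3>0.$$
Hence, given $T$, there is $M_0\sim(1+T)^{1/\gamma}$ such that
$$\mathcal Q_M(t)\lesssim1+\mathcal Q_M(0)\qquad(M\ge M_0,\ 0\le t\le T).$$

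If $s=0$, then $\|(u,p)(t)\|_{\mathcal H^0}^2\le\mathcal Q_{M_0}(t)\lesssim M_0^2$. If $0<s<1$, then $\|(u,p)\|_{\mathcal H^s}^2\sim\sum_MM^{2s-2}\mathcal Q_M$. Since $\mathcal Q_M$ increases with $M$,
$$\|(u,p)(t)\|_{\mathcal H^s}^2\lesssim\mathcal Q_{M_0}(t)+\sum_{M\ge M_0}M^{2s-2}(1+\mathcal Q_M(0))\lesssim M_0^{2-2s}.$$
As $\alpha\uparrow13/3$ we have $\gamma\uparrow(1+38s)/9$. This proves (1.2) for smooth solutions.

By approximation and continuous dependence, (1.2) holds for any $\mathcal H^s$ solution on its interval of existence. The local theory then makes the solution global. For $s\ge1$, use the case $s=0$ and (2.5). Analyticity and the Lipschitz bound follow by iterating the local result finitely many times. ∎

## 4. Bilinear estimates on a long time interval

Throughout Sections 4 and 5, $N$ is large, $L=N^\alpha$, and $(u,p)$ is a smooth solution of (2.1) with
$$\mathcal E(t):=\mathcal E_{N,m}(t)\le2\quad\text{on }[0,T],\qquad T\le L.$$
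By continuity, Proposition 3.1 follows once we show that $|\mathcal E(T)-\mathcal E(0)|\le\frac12$. Implicit constants are independent of $m$, $T$, the solution and all dyadic parameters.

### 4.1. Basic bounds

Let $\kappa(\lambda)=\min(\lambda,N)$. For $1\le\nu\le N$ and $\lambda\ge2$, the bound on $\mathcal E$ gives, at each time,
$$\begin{gathered}\|z_{>\nu}\|_2\lesssim\nu^{-1},\qquad\|z_\lambda\|_2\lesssim\kappa(\lambda)^{-1},\\ \|\partial_xz_{\le\nu}\|_2+\|p_{\le\nu}\|_2+\sqrt m\,\|u_{\le\nu}\|_2+\|u_{\le\nu}\|_4+\|u_{\le\nu}\|_\infty\lesssim1.\end{gathered}\tag{4.1}$$
For the last two terms, use $u_1=P_1u_{\le N/4}$ and Bernstein's inequality on each dyadic piece. We have no uniform bound on $\|u_1\|_2$.

Define the time-averaged norms
$$\|g\|_{(r)}=\Big(\frac1L\int_0^T\!\!\int|g|^r\,dx\,dt\Big)^{1/r},\qquad[\![g_1,\dots,g_k]\!]_r=\sup_{y\in\mathbb R^k}\Big\|\prod_j|g_j(t,x-y_j)|\Big\|_{(r)}.$$
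Write $g\prec G$ if $|g|$ is bounded by the spatial convolution of $|G|$ with a time-independent positive measure of mass $O(1)$. For example, $u_{\le\nu},u_{>\nu},u_\lambda\prec u$. By Minkowski's inequality, $g\prec G$ implies $[\![g,\dots]\!]_r\lesssim[\![G,\dots]\!]_r$. We use this and Hölder's inequality freely.

**Lemma 4.1.** *Let $1\le\nu\le N$. Then*
$$\nu\|P_{>\nu}f(u)\|_2+\|\partial_xP_{\le\nu}f(u)\|_2\lesssim\|u\|_\infty^2.\tag{4.2}$$
*On every interval $I\subset[0,T]$ with $|I|\le1$,*
$$\|u\|_{L^4_IL^\infty}+\|\partial_xu_{\le\nu}\|_{L^4_IL^\infty}+\nu\|z_{>\nu}\|_{L^4_IL^\infty}\lesssim1.$$
*Consequently $\|z_{>\nu}\|_{(r)}\lesssim\nu^{-1}$ for $r=2,4,6$, and for any $g$,*
$$[\![g,\partial_xu_{\le\nu}]\!]_2+\nu[\![g,z_{>\nu}]\!]_2\lesssim\sup_t\|g(t)\|_2.\tag{4.3}$$

*Proof.* The left side of (4.2) is $\lesssim\nu\|f(u)-f(u_{\le\nu})\|_2+\|\partial_xf(u_{\le\nu})\|_2$. So (4.2) follows from (4.1).

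Apply (2.4) to $z_{>\nu}$ and $\partial_xz_{\le\nu}$, using (2.3). This gives
$$\nu\|z_{>\nu}\|_{L^4_IL^\infty}+\|\partial_xz_{\le\nu}\|_{L^4_IL^\infty}\lesssim1+|I|^{1/2}\|u\|_{L^4_IL^\infty}^2.$$
Taking $\nu=1$, we get $\|u\|_{L^4_IL^\infty}\lesssim1+|I|^{1/2}\|u\|^2_{L^4_IL^\infty}$. A continuity argument bounds this norm on intervals of a small fixed length, and hence on unit intervals. The consequences follow from Hölder's inequality, after covering $[0,T]$ by $O(L)$ unit intervals. ∎

We record two elementary facts. First, $f'(a)$ is a real symmetric matrix, and
$$|f(a+v)-f(a)-f'(a)v|\lesssim(|a|+|v|)|v|^2.\tag{4.4}$$
Second, if $P=\varphi(D/\lambda)$ has kernel $k$, with $\varphi\in C_c^\infty$, then
$$(P(Vv)-VPv)(x)=-\int_0^1\!\!\int y\,k(y)\,V_x(x-\theta y)\,v(x-y)\,dy\,d\theta.$$
Therefore
$$[\![g,P(Vv)-VPv]\!]_1\lesssim_\varphi\lambda^{-1}[\![g,V_x,v]\!]_1.\tag{4.5}$$

### 4.2. Balance laws

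**Lemma 4.2 (interaction identity; compare [9, 11, 13]).** *Suppose that $\partial_t\rho_k+\partial_xj_k=F_k$ for $k=1,2$, with all functions smooth and integrable together with their derivatives. Let $R_k=\sup_t\|\rho_k\|_1$. Then*
$$\frac1L\Big|\int_0^T\!\!\int(j_1\rho_2-\rho_1j_2)\,dx\,dt\Big|\le\frac{2R_1R_2}L+R_2\|F_1\|_{(1)}+R_1\|F_2\|_{(1)}.$$

*Proof.* Integrate in time the identity
$$\frac d{dt}\iint_{x>y}\rho_1(x)\rho_2(y)=\int(j_1\rho_2-\rho_1j_2)\,dx+\iint_{x>y}\big(F_1(x)\rho_2(y)+\rho_1(x)F_2(y)\big).\qquad∎$$

For vector-valued $b$, let $j[b]=2\operatorname{Im}(\bar b\cdot b_x)$. Since $j[b]|Y|^2-|b|^2j[Y]=j[b\otimes\bar Y]$, we have
$$\int\big(j[b]|Y|^2-|b|^2j[Y]\big)\,dx=2\int\xi\,\big|\widehat{b\otimes\bar Y}(\xi)\big|^2\,d\xi.\tag{4.6}$$

The errors in our balance laws will be controlled by
$$\delta(\nu)=[\![u,z_{>\nu}]\!]_2,\qquad1\le\nu\le N.$$
Lemma 4.1 gives $\delta(\nu)\lesssim\nu^{-1}$. Also $\delta(\nu)\lesssim\delta(\nu/8)$ for $\nu\ge8$, because $z_{>\nu}\prec z_{>\nu/8}$.

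For a given $\nu$, write $a=u_{\le\nu}$, $q=p_{\le\nu}$, $V=f'(a)$, and
$$Y_\nu=\Big(\frac{a_x-iq}{\sqrt2},\ \sqrt{\frac m2}\,a,\ \frac{|a|^2}2\Big).$$
Then $|Y_\nu|^2$ is the energy density of $(a,q)$. We have $\|Y_\nu\|_2\lesssim1$, and $Y_\nu$ has Fourier support in $|\xi|\le4\nu$.

**Lemma 4.3 (low-frequency energy).** *For $8\le\nu\le N$,*
$$\partial_t|Y_\nu|^2+\partial_x\big(j[Y_\nu]-W\big)=F,\qquad|W|\lesssim|Y_\nu|^2,\qquad\|F\|_{(1)}\lesssim\delta(\nu/8).$$

*Proof.* Let $\mathcal R=P_{\le\nu}f(u)-f(a)$. Then $a_t=q_x$ and $q_t=(-a_{xx}+ma+f(a)+\mathcal R)_x$. Since $j[Y_\nu]=q\cdot a_{xx}-a_x\cdot q_x$, direct differentiation gives the identity with
$$W=q\cdot(ma+f(a)),\qquad F=q\cdot\mathcal R_x.$$
The bound on $W$ follows from $\|a\|_\infty\lesssim1$.

Put $P=P_{\le\nu}$, $\tilde a=u_{\le\nu/8}$ and $v=u_{>\nu/8}$. Then $u=\tilde a+v$, $a=\tilde a+Pv$ and $Pf(\tilde a)=f(\tilde a)$. Expanding at $\tilde a$ by (4.4),
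$$\mathcal R=P(f'(\tilde a)v)-f'(\tilde a)Pv+P\,O\big((|\tilde a|+|v|)|v|^2\big)+O\big((|\tilde a|+|Pv|)|Pv|^2\big).$$
The function $\mathcal R$ has Fourier support in $|\xi|\le6\nu$, so $\mathcal R_x\prec\nu\mathcal R$. By (4.5) and (4.3),
$$\|F\|_{(1)}\lesssim[\![q,u,\tilde a_x,v]\!]_1+\nu[\![q,u,v,v]\!]_1\le[\![u,v]\!]_2\big([\![q,\tilde a_x]\!]_2+\nu[\![q,v]\!]_2\big)\lesssim\delta(\nu/8).\qquad∎$$

**Lemma 4.4 (high-frequency mass).** *Let $\nu\le N$ and $\lambda\ge16\nu$. Let $\varphi$ be real, smooth and supported in $\frac12\le|\xi|\le2$. Set $b=\varphi(D/\lambda)z$ and $\check b=\varphi(-D/\lambda)z$. Then*
$$\partial_t|b|^2+\partial_xj[b]=-\operatorname{Im}(b\cdot V\check b)+F_b,$$
*where*
$$\|b\cdot V\check b\|_{(1)}\lesssim_\varphi\delta(\nu)^2,\qquad\|F_b\|_{(1)}\lesssim_\varphi\nu^{-2}\delta(\nu)+\nu^{-4}.$$

*Proof.* Let $P=\varphi(D/\lambda)$ and $v=u_{>\nu}$. Then $Pf(a)=0$ and $Pv=Pu=\frac12(b+\overline{\check b})$. By (2.3),
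$$ib_t+b_{xx}=\tfrac m2b+\tfrac12V(b+\overline{\check b})+g_1+g_2+g_3,$$
where
$$\begin{aligned}g_1&=(\omega(D)-D^2-\tfrac m2)b+(A(D)-1)Pf(u),\\ g_2&=P(Vv)-VPv,\\ g_3&=P\big(f(u)-f(a)-Vv\big).\end{aligned}$$
Take the dot product with $2\bar b$ and then imaginary parts. Since $V$ is real symmetric, we get the stated identity with $F_b=2\operatorname{Im}\,\bar b\cdot(g_1+g_2+g_3)$.

We have $b,\check b\prec z_{>\nu}$ and $|V|\lesssim|a|^2$, which gives the first bound. By (4.1) and (4.2), $\|g_1\|_2\lesssim\nu^{-3}(1+\|u\|_\infty^2)$. So $g_1$ contributes $O(\nu^{-4})$. By (4.4), (4.5) and Lemma 4.1, the terms $g_2$ and $g_3$ contribute
$$\lesssim[\![b,u]\!]_2\big(\lambda^{-1}[\![a_x,v]\!]_2+[\![v,v]\!]_2\big)\lesssim\nu^{-2}\delta(\nu).\qquad∎$$

The term $\operatorname{Im}(b\cdot V\check b)$ is symmetric in $b$ and $\check b$. It therefore cancels in the balance law for $|b|^2-|\check b|^2$.

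**Proposition 4.5.** *We have $\delta(\nu)\lesssim\nu^{-5/3}$ for $1\le\nu\le N$. Moreover, there is an absolute constant $\nu_0$ such that*
$$[\![z_\lambda,Y_\nu]\!]_2^2\lesssim\nu^{-11/3}\lambda^{-1}\qquad(\nu_0\le\nu\le N,\ \lambda\ge16\nu).\tag{4.7}$$

*Proof.* Let $b$ and $\check b$ be the positive and negative frequency parts of $z_\lambda$. Let $Y$ be any spatial translate of $Y_\nu$, and translate $W$ in the same way. Apply Lemma 4.2 with
$$\rho_1=|b|^2-|\check b|^2,\quad j_1=j[b]-j[\check b],\qquad\rho_2=|Y|^2,\quad j_2=j[Y]-W.$$
The Fourier supports of $b\otimes\bar Y$ and $\check b\otimes\bar Y$ lie in $\xi\ge\lambda/4$ and $\xi\le-\lambda/4$ respectively. By (4.6), if $\nu_0$ is large,
$$\int(j_1\rho_2-\rho_1j_2)\,dx\ge\Big(\frac\lambda2-C\Big)\int(|b|^2+|\check b|^2)|Y|^2\,dx\gtrsim\lambda\int|z_\lambda|^2|Y|^2\,dx.$$
Here $R_1\lesssim\nu^{-2}$, $R_2\lesssim1$, $F_1=F_b-F_{\check b}$ and $L\ge\nu^2$. Lemmas 4.3 and 4.4 therefore give
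$$[\![z_\lambda,Y_\nu]\!]_2^2\lesssim\lambda^{-1}\nu^{-2}\big(\nu^{-2}+\delta(\nu/8)\big).\tag{4.8}$$

We now use (4.8) to improve the bound on $\delta$. Since $|a|^2\le2|Y_\nu|$, the Cauchy–Schwarz inequality gives
$$[\![a,z_\lambda]\!]_2^2\lesssim\|z_\lambda\|_{(2)}[\![Y_\nu,z_\lambda]\!]_2\lesssim\nu^{-1}[\![Y_\nu,z_\lambda]\!]_2.$$
Thus, for $\nu_0\le\nu\le N/8$,
$$\delta(8\nu)\le[\![u_{>\nu},z_{>8\nu}]\!]_2+\sum_{\lambda\ge16\nu}[\![a,z_\lambda]\!]_2\lesssim\nu^{-2}+\nu^{-5/4}\big(\nu^{-2}+\delta(\nu/8)\big)^{1/4}.$$
Let $\Delta=\max_{1\le\nu\le N}\nu^{5/3}\delta(\nu)$, which is finite. The scales below $8\nu_0$ contribute $O(1)$ to this maximum. Since $\frac54+\frac5{12}=\frac53$, we obtain $\Delta\lesssim1+\Delta^{1/4}$. Hence $\Delta\lesssim1$, and (4.7) follows from (4.8). ∎

### 4.3. Estimates for waves

A *wave* of frequency $\lambda\ge2$ and sign $\sigma$ is a function $\zeta=\varphi(D/\lambda)z_\lambda^\sigma$, with $\varphi$ real and smooth. Only a fixed finite family of functions $\varphi$ will occur, including $\varphi\equiv1$.

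The *velocity set* $\mathcal V(\zeta)$ is $\sigma$ times the support of the symbol of $\varphi(D/\lambda)P_\lambda$. Either $\zeta$ (if $\sigma=+$) or $\bar\zeta$ (if $\sigma=-$) is a function $b$ as in Lemma 4.4, with Fourier support in $\mathcal V(\zeta)$.

From the definition of $z^\sigma$,
$$\zeta\prec\lambda^{-1}Y_\nu\quad\text{if }2\le\lambda\le\nu/2,\qquad p_k,\ \partial_xu_k\prec Y_\nu\quad\text{for dyadic }k\le\nu/2.\tag{4.9}$$
Set
$$\beta_\lambda=N^{-5/3}\lambda^{-1/2}.$$

**Proposition 4.6.** *Fix $c\in(0,1]$, let $N$ be large in terms of $c$, and let $\zeta$ be a wave of frequency $\lambda\ge cN$. The following bounds hold with constants depending on $c$.*

*(a) If $\zeta'$ is a wave of frequency $\lambda'\le\lambda/c$ and $\operatorname{dist}(\mathcal V(\zeta),\mathcal V(\zeta'))\ge c\lambda$, then $[\![\zeta,\zeta']\!]_2\lesssim\beta_\lambda/\kappa(\lambda')$.*

*(b) If $k\le1/c$ is dyadic, then $[\![\zeta,p_k]\!]_2+[\![\zeta,\partial_xu_k]\!]_2\lesssim\beta_\lambda$.*

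*(c) If $\lambda'\le\lambda/8$, then $[\![\zeta,\partial_tu_{\lambda'}]\!]_2\lesssim\lambda'^2\beta_\lambda/\kappa(\lambda')$. If also $\lambda'\ge2$, then $[\![\zeta,u_{\lambda'}]\!]_2\lesssim\beta_\lambda/\kappa(\lambda')$.*

*Proof.* Let $\nu$ be the largest dyadic number $\le cN/16$. Part (b), and part (a) for $\lambda'\le\nu/2$, follow from (4.7) and (4.9).

Now consider (a) with $\lambda'\ge\nu$. Split each wave into $O(1)$ pieces whose velocity sets have diameter at most $c\lambda/4$. After conjugating if necessary, a pair of pieces becomes a pair $b,b'$ as in Lemma 4.4, which we apply with $\nu/16$ in place of $\nu$. The Fourier support of $b\otimes\bar b'$ lies in one of the half-lines $\pm\xi\ge c\lambda$.

The densities $|b|^2$ and $|b'|^2$ have integrals $O(N^{-2})$. By Proposition 4.5, their full source terms are $O(N^{-10/3})$ in $\|\cdot\|_{(1)}$. Lemma 4.2 and (4.6) give
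$$\lambda[\![b,b']\!]_2^2\lesssim L^{-1}N^{-4}+N^{-2}N^{-10/3}\lesssim N^{-2}N^{-10/3}.$$
This proves (a).

Part (c) follows from (a) and (2.2) if $\lambda'\ge2$. If $\lambda'=1$, it follows from (b), since $\partial_tu_1=\partial_xp_1\prec p_1$. ∎

Fix a large absolute dyadic constant $C_1\ge64$. Its size is dictated by Case 1 in Section 5. Let $Z=z_{>N/256}$.

**Lemma 4.7.** *Suppose that each of $g,g'$ is one of the following: $u$, some $u_\lambda$, a wave, or $p_k$ with $k\le C_1$. Then $[\![Z,g,g']\!]_2\lesssim N^{-7/3}$.*

*Proof.* Since $u_\lambda\prec u$, we may omit $u_\lambda$ from the list. By Cauchy–Schwarz it suffices to bound $[\![Z,|g|^2]\!]_2$.

Let $\nu=2^{-11}N$, so that $Z=\sum_{\lambda\ge16\nu}z_\lambda$. By (4.7) and the $L^6$ bound in Lemma 4.1,
$$[\![Z,Y_\nu]\!]_2\lesssim N^{-7/3},\qquad[\![Z,z_{>\nu/4},z_{>\nu/4}]\!]_2\lesssim N^{-3}.$$
If $g=u$, use $|u|^2\lesssim|Y_\nu|+|u_{>\nu}|^2$. If $g$ is a wave of frequency at least $\nu$, use $g\prec z_{>\nu/4}$. In the remaining cases, $\|g\|_\infty\lesssim1$ by Bernstein's inequality, and $g\prec Y_\nu$ by (4.9). ∎

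## 5. Proof of Proposition 3.1

### 5.1. Reduction to one frequency block

Let $\mathsf T$ be the symmetric four-linear form on $\mathbb R^d$ with $\mathsf T(u,u,u,u)=|u|^4$, extended complex-multilinearly. Thus $\mathsf T(v,u,u,u)=v\cdot f(u)$. Let $\Gamma=\{\xi_1+\xi_2+\xi_3+\xi_4=0\}$, and define
$$\Lambda(B;g_1,\dots,g_4)=\frac1{2\pi}\int_\Gamma B(\xi)\,\mathsf T(\hat g_1(\xi_1),\dots,\hat g_4(\xi_4))\,d\xi_2\,d\xi_3\,d\xi_4.$$
In particular, $\Lambda(1;g_1,\dots,g_4)=\int\mathsf T(g_1,\dots,g_4)\,dx$.

By (2.1), the time derivative of the quadratic part of $\mathcal E$ is
$$-\int\mu(D)u_t\cdot f(u)\,dx=-\frac14\sum_{\lambda_1,\dots,\lambda_4}G,\qquad G=\sum_{j=1}^4\Lambda\big(\mu(\xi_j);u_{\lambda_1},\dots,\partial_tu_{\lambda_j},\dots,u_{\lambda_4}\big).$$
The sum converges absolutely because the solution is smooth. On blocks with all $\lambda_j\le N/4$ we have $\mu=1$, so these blocks cancel the derivative of $\frac14\|u_{\le N/4}\|_4^4$. Hence
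$$\mathcal E'(t)=-\frac14\sum_{\max\lambda_j\ge N/2}G.$$

By symmetry we may assume $\lambda:=\lambda_1\ge\lambda_2\ge\lambda_3\ge\lambda_4$, with $\lambda\ge N/2$. We may also assume $\lambda_2\ge\lambda/8$, since otherwise $G=0$. Write $\beta=\beta_\lambda$ and $\kappa_j=\kappa(\lambda_j)$.

Call a function $F(t)$ *acceptable* if
$$\Big|\int_0^TF\,dt\Big|\lesssim\frac1{N\lambda}+L\beta^2.$$
We write $\equiv$ for equality up to acceptable terms.

**We shall prove that every $G$ is acceptable.** There are $O(\log^3\lambda)$ blocks for each $\lambda$, so this gives
$$|\mathcal E(T)-\mathcal E(0)|\lesssim\big(N^{-2}+N^{\alpha-13/3}\big)\log^3N.$$
The right side tends to zero as $N\to\infty$, which proves Proposition 3.1.

### 5.2. Symbols and integration by parts

Let $\Omega\subset\Gamma$ be the set where $|\xi_j|\le4\lambda_j$ for all $j$, and $|\xi_j|\ge\lambda_j/4$ whenever $\lambda_j\ge2$. Use $(\xi_2,\xi_3,\xi_4)$ as coordinates on $\Gamma$. Write $B\in S(w)$ if, on $\Omega$,
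$$|\partial_2^{n_2}\partial_3^{n_3}\partial_4^{n_4}B|\lesssim_n w\,\lambda_2^{-n_2}\lambda_3^{-n_3}\lambda_4^{-n_4}\quad\text{for all }n.$$

Suppose that $B\in S(w)$ and that each $\hat g_j$ is supported in the support of the symbol of $P_{\lambda_j}$. Multiply $B$ by smooth cutoffs in each $\xi_j$ and apply Fourier inversion. This gives
$$\Lambda(B;g)=\int_{\mathbb R^3}k(y)\int\mathsf T\big(g_1(x),g_2(x-y_2),g_3(x-y_3),g_4(x-y_4)\big)\,dx\,dy,\qquad\|k\|_1\lesssim w.\tag{5.1}$$
So, for any division of the four slots into two pairs,
$$\frac1L\int_0^T|\Lambda(B;g)|\,dt\lesssim w\,[\![g_{j_1},g_{j_2}]\!]_2\,[\![g_{j_3},g_{j_4}]\!]_2.\tag{5.2}$$

Our correction terms will have symbols of size
$$\Theta=\frac{N^2}{\lambda\max(\lambda_3,N)}=\frac{N\kappa_3}{\lambda\lambda_3}.$$
Since $\lambda\ge N/2$ and $N/\lambda\le2\kappa_4/\lambda_4$, we have
$$\frac{N^2}{\lambda^2}\lesssim\Theta\le\frac N\lambda,\qquad\Theta\lesssim\frac{\kappa_3\kappa_4}{\lambda_4^2}.\tag{5.3}$$

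**Lemma 5.1.** *Let $\{1,2\}\subset J\subset\{1,2,3,4\}$. For $j\in J$, let $g_j$ be a wave of frequency $\lambda_j$ and sign $\sigma_j$. For $j\notin J$, let either*

- *$g_j=u_{\lambda_j}$ and $\dot g_j=\partial_tu_{\lambda_j}$, or*
- *$g_j=p_{\lambda_j}$ with $\lambda_j\le C_1$, and $\dot g_j=(m-\partial_x^2)\partial_xu_{\lambda_j}$.*

*Put $\Phi=\sum_{j\in J}\sigma_j\omega(\xi_j)$. If $B\in S(\Theta)$, then*
$$\Lambda(-i\Phi B;g)\equiv-\sum_{j\notin J}\Lambda(B;g_1,\dots,\dot g_j,\dots,g_4).$$

*Proof.* By (2.1) and (2.2),
$$\frac d{dt}\Lambda(B;g)=\Lambda(-i\Phi B;g)+\sum_{j\notin J}\Lambda(B;\dots,\dot g_j,\dots)+\sum_{j=1}^4\Lambda(B;\dots,\mathcal N_j,\dots).$$
Here $\mathcal N_j=-i\sigma_j\varphi_j(D/\lambda_j)A(D)P_{\lambda_j}f(u)$ for a wave, $\mathcal N_j=\partial_xP_{\lambda_j}f(u)$ for $p_{\lambda_j}$, and $\mathcal N_j=0$ for $u_{\lambda_j}$. In every case $\mathcal N_j\prec f(u)$.

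*Boundary terms.* By (4.1), $\|g_1\|_2\|g_2\|_2\lesssim N^{-2}$. For $j=3,4$, Bernstein's inequality gives
$$\|g_j\|_\infty\lesssim\lambda_j^{1/2}/\kappa_j\le\big(\max(\lambda_3,N)/N\big)^{1/2}.$$
By (5.1), $|\Lambda(B;g)|\lesssim(N\lambda)^{-1}$ at each time. So the total derivative is acceptable.

*Sextic terms.* Since $\lambda_2\ge N/16$, we have $g_1,g_2\prec Z$. Let $\{j,j'\}=\{3,4\}$. The time average of the absolute value of the term containing $\mathcal N_j$ is
$$\lesssim\Theta\,[\![Z,g_{j'},u]\!]_2\,[\![Z,u,u]\!]_2.$$
For $j\in\{1,2\}$ we have $P_{\lambda_j}f(u_{\le N/256})=0$, and hence $\mathcal N_j\prec(|u|^2+|u_{\le N/256}|^2)|Z|$. The corresponding average is
$$\lesssim\Theta\,[\![Z,g_3,g_4]\!]_2\,[\![Z,u,u]\!]_2.$$
By Lemma 4.7, both bounds are $\lesssim(N/\lambda)N^{-14/3}\le\beta^2$. ∎

Choose a set $J$ as in the lemma, with $\lambda_j\ge2$ for $j\in J$. In $G$, expand the slots in $J$ using (2.2). Since $h$ is odd, $G$ becomes a finite linear combination of terms
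$$G_\sigma=\Lambda(-iQ;g)+\sum_{j\notin J}\Lambda(\mu(\xi_j);\dots,\partial_tu_{\lambda_j},\dots),\qquad Q=\sum_{j\in J}\sigma_jH(\xi_j).$$
Here $H=h\circ\omega$, $g_j=z_{\lambda_j}^{\sigma_j}$ for $j\in J$, and $g_j=u_{\lambda_j}$ otherwise. Lemma 5.1 shows that
$$Q=\Phi B,\quad B\in S(\Theta)\qquad\Longrightarrow\qquad G_\sigma\equiv\sum_{j\notin J}\Lambda\big(\mu(\xi_j)-B;\dots,\partial_tu_{\lambda_j},\dots\big).\tag{5.4}$$

For $|\xi|\ge\frac12$ we have $|H^{(n)}(\xi)|\lesssim_n\min(|\xi|,N)^2|\xi|^{-n}$. Thus $H(\xi_j)\in S(\kappa_j^2)$ if $\lambda_j\ge2$. Also $\mu(\xi_j)\in S(\kappa_j^2/\lambda_j^2)$ for every $j$.

If $\lambda_3\le\lambda/64$, then on $\Omega$ the segment from $-\xi_2$ to $\xi_1$ lies in $\lambda/8\le|\xi|\le4\lambda$. For $\Psi=\omega$ or $H$, both of which are even,
$$\Psi(\xi_1)-\Psi(\xi_2)=(\xi_1+\xi_2)\int_0^1\Psi'\big(-\xi_2+\theta(\xi_1+\xi_2)\big)\,d\theta.\tag{5.5}$$
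Since $\xi_1+\xi_2=-\xi_3-\xi_4\in S(\lambda_3)$, it follows that
$$\omega(\xi_1)-\omega(\xi_2)\in S(\lambda\lambda_3),\qquad H(\xi_1)-H(\xi_2)\in S(N^2\lambda_3/\lambda).\tag{5.6}$$
If $\lambda_3>\lambda/64$, then (5.6) holds trivially.

We now distinguish three cases.

### 5.3. Case 1: $\lambda_3\ge C_1\lambda_4$

Take $J=\{1,2,3\}$. If the three signs agree, then $|\Phi|\gtrsim\lambda^2$. Otherwise write $J=\{j,k,l\}$ with $\sigma_j=\sigma_k=-\sigma_l$. Then
$$\sigma_j\Phi=\xi_j^2+\xi_k^2-(\xi_j+\xi_k+\xi_4)^2+O(1)=-2\xi_j\xi_k+O(\lambda\lambda_4).$$
As $\lambda_j\lambda_k\ge C_1\lambda\lambda_4/8$, we get $|\Phi|\gtrsim\lambda_j\lambda_k$ on $\Omega$ if $C_1$ is large. There are two possibilities.

- If $\sigma_1=\sigma_2$, then $\Phi\in S(\lambda^2)$, $|\Phi|\gtrsim\lambda^2$ and $Q\in S(N^2)$.
- If $\sigma_1=-\sigma_2$, then $|\Phi|\gtrsim\lambda\lambda_3$. By (5.6), $\Phi\in S(\lambda\lambda_3)$ and $Q\in S(N^2\lambda_3/\lambda+\kappa_3^2)$.

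In both cases $B=Q/\Phi\in S(\Theta)$. By (5.4) and (5.3),
$$G_\sigma\equiv\Lambda(\mu(\xi_4)-B;g_1,g_2,g_3,\partial_tu_{\lambda_4}),\qquad\mu(\xi_4)-B\in S(\kappa_3\kappa_4/\lambda_4^2).$$

If $\lambda_3\le\lambda/8$, pair the slots as $(1,3)$ and $(2,4)$. By (5.2) and Proposition 4.6(a),(c), the time average is
$$\lesssim\frac{\kappa_3\kappa_4}{\lambda_4^2}\cdot\frac\beta{\kappa_3}\cdot\frac{\lambda_4^2\beta}{\kappa_4}=\beta^2.\tag{5.7}$$

If $\lambda_3\ge\lambda/4$, split $g_1,g_2,g_3$ into $O(1)$ waves with Fourier supports in intervals of length $\lambda/100$. For a nonzero term, choose a point $\xi\in\Gamma$ in the product of the supports. Then $|\xi_j|\ge\lambda/8$ for $j\le3$, and $|\xi_4|\le\lambda/32$.

The numbers $\xi_1,\xi_2,\xi_3$ therefore cannot all have the same sign. Let $\xi_j$ and $\xi_k$ share a sign, and let $\xi_l$ be the third. Then
$$|\xi_l|\ge|\xi_j|+|\xi_k|-|\xi_4|\ge|\xi_j|+\lambda/16.$$
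So the velocity sets in slots $j$ and $l$ are at distance at least $\lambda/32$. Pairing $(j,l)$ and $(k,4)$ gives (5.7) again.

### 5.4. Case 2: $\lambda_3<C_1\lambda_4$ and $\lambda_3\le\lambda/C_1$

Take $J=\{1,2\}$. We claim that
$$B=\frac Q\Phi\in S(N^2/\lambda^2),\qquad\frac{\xi_1+\xi_2}\Phi\in S(1/\lambda),\tag{5.8}$$
where the quotients are extended smoothly across $\xi_1+\xi_2=0$. If $\sigma_1=\sigma_2$, this follows from $|\Phi|\sim\lambda^2$. If $\sigma_1=-\sigma_2$, use (5.5) to cancel the factor $\xi_1+\xi_2$. The claim follows because $\omega'$ has constant sign and size $\sim\lambda$ on the segment.

Thus (5.4) applies. It leaves the two terms $j=3,4$. Since $\lambda_3\sim\lambda_4$, their symbols lie in $S(\kappa_3\kappa_4/\lambda_4^2)$. If $\lambda_4\ge2$, pair $(1,3)$ and $(2,4)$. Proposition 4.6(c) then gives the bound (5.7).

Suppose instead that $\lambda_4=1$, so that $\lambda_3<C_1$. Proposition 4.6 does not cover an undifferentiated factor $u_1$, so we integrate by parts once more. Here $\mu(\xi_3)=\mu(\xi_4)=1$. Since $B$ depends only on $\xi_1,\xi_2$, both terms have the form
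$$\Lambda(1-B;g_1,g_2,\partial_xp_k,u_l),\qquad\{k,l\}=\{\lambda_3,\lambda_4\}.$$
Put $B'=(1-B)(\xi_1+\xi_2)/\Phi$. By (5.8), $B'\in S(1/\lambda)\subset S(\Theta)$. Using $\xi_3=-(\xi_1+\xi_2)-\xi_4$, the term equals
$$\Lambda(-i\Phi B';g_1,g_2,p_k,u_l)-\Lambda(1-B;g_1,g_2,p_k,\partial_xu_l).$$
The second expression is acceptable by Proposition 4.6(b). By Lemma 5.1, the first is
$$\equiv-\Lambda\big(B';g_1,g_2,(m-\partial_x^2)\partial_xu_k,u_l\big)-\Lambda(B';g_1,g_2,p_k,\partial_xp_l).$$
We have $[\![g_2,u_l]\!]_2\lesssim\delta(N/256)\lesssim N^{-5/3}$. With Proposition 4.6(b), the time average of these two terms is
$$\lesssim\lambda^{-1}\beta N^{-5/3}+\lambda^{-1}\beta^2\lesssim\beta^2.$$

### 5.5. Case 3: $\lambda_3<C_1\lambda_4$ and $\lambda_3>\lambda/C_1$

Now $\lambda_j\sim\lambda$ and $\kappa_j\sim N$ for all $j$. Take $J=\{1,2,3,4\}$, so that $G_\sigma=\Lambda(-iQ;g)$.

Fix $\eta>0$, small in terms of $C_1$. Split each $g_j$ into $O(1)$ waves with Fourier supports in intervals of length $\eta\lambda/4$. For each resulting term we may replace $\Omega$ by its subset where every $\xi_j$ lies in the doubled interval. Indeed, the cutoffs used in (5.1) can be adapted to these intervals. Since all the frequencies are comparable, we may also relabel the slots.

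Write $v_j=\sigma_j\xi_j$. For a nonzero term, choose a point of $\Gamma$ in the product of the supports. Order its four velocities as $v_{(1)}\le v_{(2)}\le v_{(3)}\le v_{(4)}$.

*Two separated pairs.* Suppose that $v_{(3)}-v_{(1)}\ge\eta\lambda$ and $v_{(4)}-v_{(2)}\ge\eta\lambda$. Then the waves form two pairs, each with velocity sets at distance at least $\eta\lambda/2$. Since $Q\in S(N^2)$, (5.2) and Proposition 4.6(a) bound the time average by $O(N^2(\beta/N)^2)=O(\beta^2)$.

*Three close velocities.* Otherwise, after relabelling, there is a number $v$ with $|v|\ge\lambda/(2C_1^2)$ such that
$$v_j=v+O(\eta\lambda)\quad\text{on }\Omega,\qquad j=1,2,3.$$
Let $n=\sigma_1+\sigma_2+\sigma_3\in\{\pm1,\pm3\}$. Then $\xi_4=-nv+O(\eta\lambda)$, and
$$\Phi=n(1+\sigma_4n)v^2+O(\eta\lambda^2+1).$$
If $n\ne-\sigma_4$, then $|\Phi|\gtrsim\lambda^2$. Hence $B=Q/\Phi\in S(N^2/\lambda^2)$.

If $n=-\sigma_4$, then also $v_4=v+O(\eta\lambda)$, and the four signs sum to zero. Relabel so that they are $(+,-,+,-)$. Then $v_4=v_1-v_2+v_3$ on $\Gamma$. For $\Psi=\omega$ or $H$,
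$$\sum_j\sigma_j\Psi(v_j)=-(v_1-v_2)(v_3-v_2)\int_0^1\!\!\int_0^1\Psi''\big(v_2+\theta(v_1-v_2)+\theta'(v_3-v_2)\big)\,d\theta\,d\theta'.$$
The argument of $\Psi''$ is $v+O(\eta\lambda)$. For $\Psi=\omega$, the double integral lies in $S(1)$ and equals $2+O(\lambda^{-4})$. For $\Psi=H$, it lies in $S(N^2/\lambda^2)$. So again $Q=\Phi B$ with $B\in S(N^2/\lambda^2)$.

In both subcases, (5.4) applies with an empty sum on the right, so the term is acceptable.

The three cases cover all blocks. This completes the proof of Proposition 3.1, and hence of Theorem 1.1. ∎

## 6. Proof of Proposition 1.2

We examine the third iterate, following Bourgain's method [1]. Let $m=1$, and consider real scalar solutions. For a large integer $k$, let $\hat z_0=\mathbf 1_{[k,k+1]}$ and $w(t)=e^{-it\omega(D)}z_0$. By (2.2), the coefficient of $\epsilon^3$ in the solution with data $\epsilon z_0$ is
$$w_3(t)=-i\int_0^te^{-i(t-t')\omega(D)}A(D)(\operatorname{Re}w(t'))^3\,dt'.$$
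A $C^3$ flow map would give $\|w_3(t)\|_{H^s}\lesssim\|z_0\|_{H^s}^3\sim k^{3s}$.

At frequencies $\xi\in[k,k+1]$, only the term $\frac38w^2\bar w$ contributes. Thus
$$|\hat w_3(t,\xi)|=\frac{3A(\xi)}{16\pi}\Big|\int_0^t\!\!\iint e^{it'[\omega(\xi)-\omega(\xi_1)-\omega(\xi_2)+\omega(\xi_1+\xi_2-\xi)]}\,d\xi_1\,d\xi_2\,dt'\Big|.$$
The inner integral is over the set where $\xi_1,\xi_2,\xi_1+\xi_2-\xi\in[k,k+1]$, which has area at least $\frac12$. On this set the expression in square brackets has modulus at most $\sup_{[k,k+1]}|\omega''|\le3$. For $t\le1/3$, the integrand therefore has real part at least $\cos1$.

Hence $\|w_3(t)\|_{H^s}\gtrsim t\,k^s$. For $s<0$, this contradicts the upper bound as $k\to\infty$. ∎
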